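\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\w{\wedge}
\def\om{\omega}
\def\a{\alpha}
\def\b{\beta}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Pf{\operatorname{Pf}}

\begin{document}

\title{\bf A Lefschetz $(1,1)$ Theorem for\\ Symplectic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which degree two classes on a linear symplectic six-torus are Poincar\'e dual to symplectic hypersurfaces. The condition is numerical: every non-zero power of the class must have positive symplectic volume. For almost every symplectic form this criterion holds for the integral class itself, and for every symplectic form it holds up to a multiple. On almost every torus of higher dimension, the same inequalities still produce a hypersurface, and they characterize the classes carrying a flag of symplectic submanifolds. The criterion reaches beyond the holomorphic range. It applies to an open cone of classes that are not effective for any constant complex structure tamed by the symplectic form.
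\end{abstract}

\tableofcontents

\section{Introduction}

One of the main uses of Hodge theory is to decide which cohomology classes come from submanifolds. On a projective manifold, the Lefschetz $(1,1)$ theorem identifies the classes of divisors, and the Nakai--Moishezon criterion picks out the ample ones by their intersection numbers. On a symplectic manifold $(M^{2n},\om)$, Tseng and Yau \cite{TY} replaced the decomposition of forms by type with the Lefschetz decomposition, and built from it the primitive cohomologies $PH^k_{\partial_\pm}(M)$. We are concerned here with the corresponding question about cycles: which integral classes
\begin{equation}\label{lef}
\theta=s\,[\om]+B\,,\qquad B\ \hbox{primitive},
\end{equation}
are dual to symplectic hypersurfaces? Throughout, a symplectic hypersurface is a closed embedded symplectic submanifold of real codimension two. It is oriented by $\om$, and it may be disconnected or empty.

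Let us recall what is known. A non-empty hypersurface has positive volume, so $s>0$ is necessary. By Donaldson's theorem \cite{Don}, a multiple of $\theta$ is represented once $s$ is large compared with $B$. At the other end of the range of degrees, positivity of volume is the whole story. Using Gromov's $h$-principle \cite{Gro}, Li \cite{Li1} showed that for $n\geq 3$ every class in $H_2(M,\Z)$ of positive area contains an embedded symplectic surface. The $h$-principle for embeddings needs codimension at least four, and it says nothing about hypersurfaces with small $s$.

We shall close this gap for the six-torus. Let $M=\R^{2n}/\Z^{2n}$ with a constant symplectic form $\om$, and identify real cohomology classes with constant forms. Define numbers $e_j(\theta)$ by
\begin{equation}\label{pdef}
(t\,\om+\theta)^n=p_\theta(t)\,\om^n\,,\qquad p_\theta(t)=\sum_{j=0}^n e_j(\theta)\,t^{n-j}\,.
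\end{equation}
Thus $e_j(\theta)$ is a positive multiple of $\int_M\theta^j\w\om^{n-j}$.

\begin{dfn}
A non-zero class $\theta$ is {\it numerically positive} if $e_j(\theta)>0$ for every $j$ such that $\theta^j\neq 0$.
\end{dfn}

\begin{dfn}
A {\it symplectic flag} of length $l$ in the integral class $\theta$ is a chain $M=D^0\supset D^1\supset\dots\supset D^l$ in which each $D^k$ is a symplectic hypersurface of $D^{k-1}$, Poincar\'e dual to $\theta|_{D^{k-1}}$.
\end{dfn}

Our main result is the following.

\begin{thm}\label{main}
Let $n\geq 3$. For every constant symplectic form $\om$ on $M=\R^{2n}/\Z^{2n}$ outside a set of Lebesgue measure zero, and every non-zero $\theta\in H^2(M,\Z)$, the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\theta$ is numerically positive;
\item[{\rm(ii)}] there is a symplectic flag of length $n$ in the class $\theta$;
\item[{\rm(iii)}] there is a symplectic flag of length $n-2$ in the class $\theta$.
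\end{itemize}
In particular, for $n=3$, the class $\theta$ is dual to a symplectic hypersurface if and only if it is numerically positive.
\end{thm}

No multiple of $\theta$ is taken here. If we allow multiples, the exceptional forms can be included.

\begin{thm}\label{mult}
Let $n\geq3$, let $\om$ be any constant symplectic form on $M$, and let $\theta$ be a non-zero integral class. Suppose that $\theta^4=0$, or that the non-zero roots of $p_\theta$ are simple. Then $\theta$ is numerically positive if and only if some positive multiple of $\theta$ carries a symplectic flag of length $n-2$, and in that case the length can be taken to be $n$.

In particular, on every linear symplectic six-torus, a non-zero integral class has a positive multiple dual to a symplectic hypersurface if and only if it is numerically positive.
\end{thm}

It is instructive to compare this with the complex theory. If a non-degenerate class $\theta$ is effective for a constant complex structure tamed by $\om$, then all {\it roots} of $p_\theta$ lie in the left half-plane (Proposition \ref{hol}). Our criterion asks only that all {\it coefficients} of $p_\theta$ be positive. These two conditions agree for $n=2$ and differ from $n=3$ onward. In terms of \eqref{lef}, they give two different thresholds for $s$, both of which are explicit functions on $PH^2_{\partial_+}(M)$.

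The proof of existence has three steps. In Section 2, we write $\theta$ as a sum of decomposable forms, all of whose products have positive volume. This rests on the description of the spectra of matrices with positive principal minors, due to Hershkowitz \cite{Her}. We then make the summands integral by an ergodicity argument. The use of ergodicity on spaces of constant forms is borrowed from Verbitsky \cite{Ver} and Entov--Verbitsky \cite{EV}. The summands now describe subtori that cross positively in the sense of \cite{McL,TMZ}. In Section 3, we smooth their union by concentrating the symplectic form near them, in the spirit of Thurston's construction \cite{Thu} and of symplectic inflation. The converse is a direct application of the theorems of Taubes and Liu on symplectic four-manifolds. Section 4 works out an example on the standard six-torus.

These results fall short of a general symplectic Lefschetz $(1,1)$ theorem. The criterion is proved only for tori, although Propositions \ref{construct} and \ref{necessary} apply to other manifolds. For $n\geq4$ we do not know whether a single hypersurface forces all of the inequalities, nor whether the hypothesis on $\theta$ in Theorem \ref{mult} is needed. We also do not know whether the exceptional set in Theorem \ref{main} can be taken to be empty.

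\section{Numerically Positive Classes}

In this section we show that a numerically positive class can be decomposed so that its positivity is visible term by term.

\subsection{Frames and Pfaffians}

Let $V=\R^{2n}$, and let $\theta\in\bigwedge^2V^*$ have rank $2r>0$. Then $\theta^j\neq0$ exactly for $j\leq r$. Let $W\subset V^*$ be the subspace of dimension $2r$ with $\theta\in\bigwedge^2W$.

\begin{dfn}
A {\it frame} for $\theta$ is a basis $\a_1,\b_1,\dots,\a_r,\b_r$ of $W$ with $\theta=\sum_i\a_i\w\b_i$. Given a frame, we put
$$\theta_i=\a_i\w\b_i\,,\qquad \theta_I=\prod_{i\in I}\theta_i\quad\hbox{for } I\subset\{1,\dots,r\}\,.$$
The frame is {\it integral}, or {\it rational}, if all the one-forms $\a_i,\b_i$ are.
\end{dfn}

The inverse of $\theta$ is a symplectic form $(\ ,\ )$ on $W$. We fix its sign so that the frames are exactly its symplectic bases, with $(\a_i,\b_j)=\delta_{ij}$.

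Any skew form $b$ on $W$ defines a linear functional on $\bigwedge^{2j}W$ by
$$\Pf_b(\gamma_1\w\dots\w\gamma_{2j})=\Pf\big(b(\gamma_k,\gamma_l)\big)\,.$$
We associate to $b$ the polynomial
\begin{equation}\label{qdef}
q_b(t)=\sum_{j=0}^r\Pf_b\Big(\frac{\theta^j}{j!}\Big)\,t^{r-j}=\sum_I\Pf_b(\theta_I)\,t^{r-|I|}\,,
\end{equation}
and we call a frame {\it $b$-positive} if $\Pf_b(\theta_I)>0$ for all $I$.

The form of interest is $b_\om$, the restriction to $W$ of the Poisson pairing of $\om$. In Darboux coordinates, with $\om=\sum dx_i\w dy_i$, this pairing is normalized by $\{dx_i,dy_j\}=\delta_{ij}$. For all one-forms $\gamma_k$ we have
\begin{equation}\label{pfid}
\gamma_1\w\dots\w\gamma_{2j}\w\frac{\om^{n-j}}{(n-j)!}=\Pf\big(\{\gamma_k,\gamma_l\}\big)\,\frac{\om^n}{n!}\,,
\end{equation}
since both sides are alternating and multilinear, and they agree on a Darboux basis. Hence
$$p_\theta(t)=t^{n-r}q_{b_\om}(t)\,.$$
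So $\theta$ is numerically positive exactly when all $r+1$ coefficients of $q_{b_\om}$ are positive. Also by \eqref{pfid}, a frame is $b_\om$-positive exactly when
\begin{equation}\label{pos}
\theta_I\w\om^{n-|I|}>0\qquad\hbox{for all } I\,.
\end{equation}

We need the following classical normal form (see, e.g., \cite{Wat}). We include the short proof.

\begin{lem}\label{normal}
For every skew form $b$ on $W$, there is a frame with $b(\a_i,\a_j)=b(\b_i,\b_j)=0$ for all $i,j$.
\end{lem}

\begin{proof}
Define $A$ by $b(u,v)=(Au,v)$. Since $b$ is skew, $(Au,v)=(u,Av)$. It follows that $(A^mu,u)=0$ for all $m\geq0$, so every cyclic subspace $\R[A]u$ is isotropic. It suffices to write $W$ as the direct sum of two $A$-invariant Lagrangian subspaces, and to choose dual bases in them.

The projections to the primary components of $A$ are polynomials in $A$, so these components are mutually orthogonal. We may thus assume that the minimal polynomial of $A$ is $h^k$, with $h$ irreducible. Choose $u,v$ with $(h(A)^{k-1}u,v)\neq0$. The isotropic subspaces $U=\R[A]u$ and $U'=\R[A]v$ are both isomorphic to $\R[t]/(h^k)$. The annihilator of $U'$ in $U$ is a submodule that does not contain $h(A)^{k-1}u$, and is therefore zero. So $U\oplus U'$ is an invariant symplectic subspace. Its orthogonal complement is invariant, and we conclude by induction on the dimension.
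\end{proof}

\subsection{Existence of positive frames}

Take a frame as in Lemma \ref{normal}, and put $C_{ij}=b(\a_i,\b_j)$. Writing $C_I$ for the principal submatrix with index set $I$, we have
\begin{equation}\label{minors}
\Pf_b(\theta_I)=\det C_I\,,\qquad q_b(t)=\det(t+C)\,.
\end{equation}
For $P\in GL(r,\R)$, the one-forms $\a_i'=\sum_kP_{ik}\a_k$ and $\b_j'=\sum_l\b_l(P^{-1})_{lj}$ form another frame of the same kind, with matrix $PCP^{-1}$. We are therefore looking for a matrix similar to $C$ whose principal minors are all positive. Hershkowitz \cite{Her} showed that every monic polynomial with positive coefficients is $\det(t+C)$ for some such matrix. We need control of the similarity class.

\begin{prop}\label{frames}
Suppose that all coefficients of $q_b$ are positive, and that either $r\leq3$ or the roots of $q_b$ are simple. Then there is a $b$-positive frame.
\end{prop}

\begin{proof}
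If all eigenvalues of $C$ are real, then they are positive, because $q_b$ has no root in $[0,\infty)$. A triangular matrix similar to $C$ then has positive principal minors.

If $r\leq 3$ and some eigenvalue is not real, then the eigenvalues are distinct. So it remains to treat the case of distinct eigenvalues. Choose $\epsilon>0$ so small that
$$\det(t+C-\epsilon)=t^r+c_1t^{r-1}+\dots+c_r$$
still has positive coefficients, and consider the companion matrix
$$K=\begin{pmatrix}c_1&c_2&\cdots&c_{r-1}&c_r\\ -1&0&\cdots&0&0\\ 0&-1&\cdots&0&0\\ \vdots&&\ddots&&\vdots\\ 0&0&\cdots&-1&0\end{pmatrix}.$$
If $I$ contains an index $i>1$ but does not contain $i-1$, then $K_I$ has a zero row. The remaining non-empty sets are $I=\{1,\dots,j\}$, and for these $\det K_I=c_j$. Hence all principal minors of $K$ are non-negative, and $\det(t+K)=\det(t+C-\epsilon)$. The real matrices $K+\epsilon$ and $C$ have the same distinct eigenvalues, so they are similar over $\R$. Finally,
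$$\det(K+\epsilon)_I=\sum_{J\subset I}\epsilon^{|I|-|J|}\det K_J\;\geq\;\epsilon^{|I|}>0\,.\qedhere$$
\end{proof}

\subsection{Rational and integral frames}

Now let $\theta$ be integral. The normal form for alternating integer matrices gives an integral frame $F$. The group $G=Sp(W)\cong Sp(2r,\R)$ acts simply transitively on frames, and its rational points are dense in it. Positivity is an open condition, so we obtain:

\begin{lem}\label{rational}
If an integral class has a $b$-positive frame, then it has a rational $b$-positive frame. \qed
\end{lem}

To find integral frames, let $G_\Z\subset G$ be the stabilizer of the lattice of integral one-forms in $W$. It is an arithmetic subgroup, hence a lattice in $G$. We use Moore's theorem \cite{Moo}: if $G$ is a connected simple Lie group with finite center, $\Lambda$ is a lattice, and $S$ is a closed non-compact subgroup, then $S$ acts ergodically on $\Lambda\backslash G$.

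\begin{prop}\label{integral}
There is a null set $\mathcal N$ of constant symplectic forms such that, for $\om\notin\mathcal N$, every numerically positive integral class has an integral frame satisfying \eqref{pos}.
\end{prop}

\begin{proof}
There are only countably many integral classes, so we may fix $\theta\neq0$. The group $G$ acts linearly on the space $\mathcal B$ of skew forms on $W$. Let $\mathcal U\subset\mathcal B$ be the open set of $b$ for which $F$ is $b$-positive. Then $b$ has a positive frame if and only if $b\in G\,\mathcal U$, and it has an integral positive frame if $b\in G_\Z\,\mathcal U$. We claim that the Borel set
$$\mathcal E=G\,\mathcal U\setminus G_\Z\,\mathcal U$$
has measure zero.

Fix $b\in G\,\mathcal U$, and let $S\subset G$ be its stabilizer. In a frame given by Lemma \ref{normal}, the maps $\a_i\mapsto\lambda\a_i$, $\b_i\mapsto\lambda^{-1}\b_i$ lie in $S$ for all $\lambda>0$. So $S$ is closed and non-compact. The set $\{g\in G: gb\in G_\Z\,\mathcal U\}$ is open and non-empty. It is invariant under $G_\Z$ on the left and under $S$ on the right, so by Moore's theorem its complement is null. By Fubini's theorem,
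$$\{(g,b)\in G\times G\,\mathcal U:\ gb\in\mathcal E\}$$
is null. Its slice over $g$ is $g^{-1}\mathcal E$. This slice is then null for almost every $g$, which proves the claim.

Let $\mathcal D\subset\mathcal B$ be the zero set of the discriminant of $q_b$. It is a proper algebraic subset, as we see by taking $C$ diagonal in \eqref{minors}, and so it is null. The map $\om\mapsto b_\om$ is inversion followed by a linear surjection, hence a submersion. Therefore the forms $\om$ with $b_\om\in\mathcal E\cup\mathcal D$ make up a null set. For any other $\om$, if $\theta$ is numerically positive, then $b_\om\in G\,\mathcal U$ by Proposition \ref{frames}, and hence $b_\om\in G_\Z\,\mathcal U$.
\end{proof}

\section{Symplectic Submanifolds in a Given Class}

\subsection{From a positive frame to a flag}

Let $E=\C/(\Z+i\Z)$, with its area form $\sigma=dx\w dy$. An integral frame gives linear maps $f_i:M\to E$ with $df_i=\a_i+i\b_i$, so that $f_i^*\sigma=\theta_i$. The construction uses only these maps, and we state it for an arbitrary closed manifold.

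\begin{prop}\label{construct}
Let $(M^{2n},\om)$ be a closed symplectic manifold, and let $f=(f_1,\dots,f_r):M\to E^r$ be smooth, with $1\leq r\leq n$. Put $\theta_i=f_i^*\sigma$, and suppose that \eqref{pos} holds at every point. Then there is a symplectic flag of length $n$ in the class $\sum_if_i^*[\sigma]$.
\end{prop}

\begin{proof}
We regard top degree forms as functions by dividing by $\om^n/n!$. Note that $f$ is a submersion, by \eqref{pos} with $I=\{1,\dots,r\}$.

\medskip\noindent{\it Step 1: a family of non-degenerate forms.}
Choose $\eta>0$ so small that $\om_0=\om-\eta\sum_i\theta_i$ satisfies
$$\theta_I\w\frac{\om_0^{\,n-|I|}}{(n-|I|)!}\;\geq\; m>0$$
on $M$, for a constant $m$ and for all $I$, including the empty set. For $t\in[0,\infty)^r$, put
$$\om_t=\om_0+\sum_it_i\theta_i\,,\qquad \Pi(t)=\prod_i(1+t_i)\,.$$
Since $\theta_i^2=0$, for $|J|=k$ we have
\begin{equation}\label{diag}
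\theta_J\w\frac{\om_t^{\,n-k}}{(n-k)!}=\sum_{L\cap J=\emptyset}\Big(\prod_{l\in L}t_l\Big)\,\theta_{J\cup L}\w\frac{\om_0^{\,n-k-|L|}}{(n-k-|L|)!}\;\geq\; m\prod_{l\notin J}(1+t_l)\,.
\end{equation}
The case $J=\emptyset$ shows that every $\om_t$ is non-degenerate.

Next, let $\mu$ be a monomial of degree $2k$ in the one-forms $dx_i,dy_i$ on $E^r$, and let $S$ be the set of indices occurring in it. Then $|S|\geq k$, with equality only if $\mu=\pm\sigma_S$, where $\sigma_S=\prod_{i\in S}dx_i\w dy_i$. We have $f^*\mu\w\theta_i=0$ for $i\in S$. Expanding as before, we find a constant $K$, independent of $t$, $\mu$ and the point of $M$, such that
\begin{equation}\label{off}
\Big|f^*\mu\w\frac{\om_t^{\,n-k}}{(n-k)!}\Big|\;\leq\; K\prod_{l\notin S}(1+t_l)\,.
\end{equation}

\medskip\noindent{\it Step 2: the model.}
For $I\subset\{1,\dots,r\}$, let
$$P_I=\{w\in(\PP^1)^r:\ w_j=\infty\hbox{ for all }j\notin I\}\,.$$
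By Bertini's theorem, there are sections $s_1,\dots,s_n$ of the very ample bundle $\mathcal O(1,\dots,1)$ such that, for every $k$ and $I$, the restriction of $(s_1,\dots,s_k)$ to $P_I$ is transverse to zero. Let $H^k\subset(\PP^1)^r$ be the common zero set of $s_1,\dots,s_k$. It is empty for $k>r$.

Define a smooth map $g:\C\to\PP^1$ by
$$g(z)=z\,\exp\frac1{1-|z|^2}\quad\hbox{for }|z|<1\,,\qquad g(z)=\infty\quad\hbox{for }|z|\geq1\,.$$
It restricts to an orientation preserving diffeomorphism from the open unit disk onto $\C$, and $dg=0$ for $|z|\geq1$. For $1\leq k\leq r$, consider the compact set
$$Z_k=\{u\in\C^r:\ |u_i|\leq1\hbox{ for all } i,\ \ (g(u_1),\dots,g(u_r))\in H^k\}\,.$$
For $u\in Z_k$, put $I(u)=\{i:|u_i|<1\}$. Let $\zeta_1,\dots,\zeta_k$ be a unitary basis of the complex conormal space of $H^k$ at the image of $u$, for the product Fubini--Study metric. Let $\nu_u$ be the pullback at $u$, under $g\times\dots\times g$, of $\prod_a\frac i2\,\zeta_a\w\bar\zeta_a$. This real $2k$-covector is independent of the basis and continuous in $u$. Expand it in monomials:
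\begin{equation}\label{nu}
\nu_u=\sum_{|J|=k}a_J(u)\,\sigma_J+\sum_\mu c_\mu(u)\,\mu\,,
\end{equation}
where each $\mu$ in the second sum involves at least $k+1$ indices. Only indices in $I(u)$ occur in the non-zero terms.

The coefficient $a_J(u)$ is the squared modulus of the $J$-th minor of the $\zeta_a$, multiplied by the Jacobians of $g$ at the points $u_j$, $j\in J$. So $a_J(u)\geq0$. By transversality, the $\zeta_a$ remain independent on $P_{I(u)}$, and hence $a_J(u)>0$ for some $J\subset I(u)$. By compactness, there are constants $a,c>0$ with
\begin{equation}\label{ac}
\sum_Ja_J(u)\geq a\,,\qquad\sum_\mu|c_\mu(u)|\leq c
\end{equation}
for all $k$ and all $u\in Z_k$.

Fix $R>0$ with $ma>Kc/(1+R)$. Suppose that $t_i=R$ for all $i\in I(u)$, while the other $t_i\geq0$ are arbitrary. Then \eqref{diag}--\eqref{ac} give
\begin{equation}\label{key}
f^*\nu_u\w\frac{\om_t^{\,n-k}}{(n-k)!}\;\geq\;\frac{\Pi(t)}{(1+R)^k}\Big(ma-\frac{Kc}{1+R}\Big)>0
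\end{equation}
at every point of $M$. Here $\nu_u$ is regarded as a constant form on $E^r$.

\medskip\noindent{\it Step 3: inserting the model.}
Choose $0<\rho<1/2$ with $\pi\rho^2R<\eta$. Let $\Delta\subset E$ be the closed disk of radius $\rho$ about $0$. Define $g_\rho:E\to\PP^1$ to be $g(z/\rho)$ on $\Delta$ and $\infty$ elsewhere. This is a smooth map of degree one. Put
$$\Phi=(g_\rho\circ f_1,\dots,g_\rho\circ f_r):M\to(\PP^1)^r\,,\qquad D^k=\Phi^{-1}(H^k)\,.$$
The line bundle $\mathcal L=\Phi^*\mathcal O(1,\dots,1)$ has first Chern class $\sum_if_i^*[\sigma]$.

Given $x\in D^k$, set $u_i=f_i(x)/\rho$ if $f_i(x)\in\Delta$, and $u_i=1$ otherwise. Then $u\in Z_k$. Since $f$ is a submersion, the image of $d\Phi_x$ is the tangent space of $P_{I(u)}$. So $\Phi^*(s_1,\dots,s_k)$ is transverse to zero. Thus $D^k$ is a closed submanifold, cut out transversally in $D^{k-1}$ by a section of $\mathcal L$. Its tangent space at $x$ is the kernel of the decomposable form $\rho^{-2k}f^*\nu_u$, which also defines its coorientation.

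By the choice of $\rho$, there is a smooth function $\tau:E\to[0,\infty)$ with $\tau=R$ on $\Delta$ and $\int_E\tau\sigma=\eta$. The form
$$\om'=\om_0+\sum_if_i^*(\tau\sigma)$$
is closed and cohomologous to $\om$. At $x\in D^k$, it equals $\om_t$ with $t_i=\tau(f_i(x))$, and $t_i=R$ for $i\in I(u)$. By \eqref{key}, $\om'$ is non-degenerate on $T_xD^k$, and the symplectic orientation agrees with the one determined by the coorientation. Hence the $D^k$ form a symplectic flag for $\om'$ in the class $c_1(\mathcal L)$.

Finally, for $0\leq\lambda\leq1$, the form $(1-\lambda)\om+\lambda\om'$ equals at each point some $\om_t$, with $t_i=(1-\lambda)\eta+\lambda\,\tau\circ f_i\geq0$. These forms are therefore symplectic, and they are all cohomologous. Moser's theorem gives a diffeomorphism $\phi$, isotopic to the identity, with $\phi^*\om'=\om$. The submanifolds $\phi^{-1}(D^k)$ form the required flag.
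\end{proof}

\subsection{Necessity of the inequalities}

We use the following consequence of the work of Taubes \cite{Tau1,Tau2} and Liu \cite{Liu}; see also \cite{OO} and the account in \cite{Li2}. Let $(S,\om)$ be a closed connected symplectic four-manifold that contains no embedded symplectic sphere of self-intersection $-1$, and that is diffeomorphic neither to $\C\PP^2$ nor to an $S^2$-bundle over a surface. Then its canonical class satisfies
\begin{equation}\label{taubes}
K_S^2\geq0\,,\qquad K_S\cdot[\om]\geq0\,,
\end{equation}
and $K_S\cdot[\om]=0$ only if $K_S$ is torsion.

\begin{prop}\label{necessary}
Let $(M^{2n},\om)$ be a closed connected symplectic manifold with $n\geq3$. Suppose that $c_1(M)=0$ in real cohomology and that $[\om]$ vanishes on $\pi_2(M)$. If $\theta$ carries a symplectic flag of length $n-2$, then $\int_M\theta^j\w\om^{n-j}>0$ for every $j$ such that $\theta^j\neq0$ in real cohomology.
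\end{prop}

\begin{proof}
For $j\leq n-2$, the submanifold $D^j$ is dual to $\theta^j$. If $\theta^j\neq0$, then $D^j$ is non-empty and has positive volume.

Let $S=D^{n-2}$. The class $[\om]$ vanishes on every sphere in $S$, so $S$ contains no symplectic sphere. Moreover, on $\C\PP^2$ or on an $S^2$-bundle, a class of non-zero square cannot vanish on the line or on the fiber. So \eqref{taubes} applies to every component of $S$. By adjunction, $K_S=(n-2)\,\theta|_S$ in real cohomology. Summing over the components gives
$$(n-2)\int_M\theta^{n-1}\w\om=K_S\cdot[\om]\geq0\,,\qquad (n-2)^2\int_M\theta^n=K_S^2\geq0\,.$$
The second inequality settles the case $j=n$. If equality holds in the first, then $\theta|_S=0$ in real cohomology. Its push-forward to $M$, which is $\theta^{n-1}$, then vanishes as well. This settles the case $j=n-1$.
\end{proof}

We can now assemble the main results.

\begin{proof}[Proof of Theorem \ref{main}]
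Let $\om\notin\mathcal N$. Then (i) implies (ii) by Propositions \ref{integral} and \ref{construct}. Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Numerical positivity is unchanged by positive scaling, so it is necessary by Proposition \ref{necessary}. Conversely, let $\theta$ be numerically positive. Then $q_{b_\om}(0)\neq0$, and the hypothesis says that $r\leq3$ or that the roots of $q_{b_\om}$ are simple. By Proposition \ref{frames} and Lemma \ref{rational}, there is a rational frame $\a_i,\b_i$ satisfying \eqref{pos}. For a common denominator $N$, the one-forms $N\a_i,N\b_i$ are an integral frame for $N^2\theta$, and Proposition \ref{construct} applies.
\end{proof}

The descent to dimension four is essential in the proof of Proposition \ref{necessary}. Wu \cite{Wu} has constructed closed aspherical symplectic manifolds with $c_1\cdot[\om]^{n-1}>0$ for every $n\geq5$, so asphericity alone does not give the second inequality of \eqref{taubes} in high dimensions.

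\subsection{Comparison with complex hypersurfaces}

On a complex torus, the class of a complex hypersurface is a semi-positive $(1,1)$-form. This places a restriction on the roots of $p_\theta$.

\begin{prop}\label{hol}
Let $J$ be a constant complex structure tamed by $\om$, and let $\theta$ be a constant semi-positive $(1,1)$-form for $J$ with $\theta^n\neq0$. Then every root of $p_\theta$ has negative real part.
\end{prop}

\begin{proof}
The form $\langle v,w\rangle=\theta(v,Jw)$ is an inner product. Define an invertible operator $T$ by $\om(v,w)=\theta(Tv,w)$. For $v\neq0$ we have $\langle Tv,v\rangle=\om(v,Jv)>0$, so the eigenvalues of $T$ have positive real part. If $t\in\C$ is a root of $p_\theta$, then $t\,\om+\theta$ is degenerate, so $1+tT$ is singular. Thus $-1/t$ is an eigenvalue of $T$, and $t$ has negative real part.
\end{proof}

Let us restate the comparison in terms of primitive cohomology. A linear symplectic torus has the hard Lefschetz property. By \cite[Section 3.3]{TY}, for $n\geq 3$ the space $PH^2_{\partial_+}(M)$ is then the space of constant primitive two-forms. For such a form $B$, define
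\begin{align*}
s_{\rm sym}(B)&=\hbox{the largest real root of the product } p_B\,p_B'\cdots p_B^{(n-1)}\,,\\
s_{\rm hol}(B)&=\hbox{the largest real part of a root of } p_B\,.
\end{align*}
The Gauss--Lucas theorem gives $s_{\rm sym}\leq s_{\rm hol}$.

For $\theta=s\,\om+B$, we have $p_\theta(t)=p_B(s+t)$. So the numbers $e_j(\theta)$ are the Taylor coefficients of $p_B$ at $s$. If they are all positive at $s$, they remain so at every larger value. It follows that they are all positive exactly when $s>s_{\rm sym}(B)$. On a six-torus, a non-degenerate integral class $s\,\om+B$ therefore has a positive multiple dual to a symplectic hypersurface if and only if
$$s>s_{\rm sym}(B)\,.$$
By Proposition \ref{hol}, a hypersurface in such a class that is complex for a constant tame structure requires $s>s_{\rm hol}(B)$.

\section{Example: The Standard Six-Torus}

We conclude with a family in which everything is explicit. On $M=\R^6/\Z^6$, take
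\begin{align*}
\om&=dx_1\w dy_1+dx_2\w dy_2+dx_3\w dy_3\,,\\
B&=dx_1\w dy_2+dx_2\w dy_3+dx_3\w dy_1\,.
\end{align*}
The form $B$ is primitive, and $p_B(s)=s^3+1$. Hence
$$s_{\rm sym}(B)=0\,,\qquad s_{\rm hol}(B)=\tfrac12\,.$$

Consider the integral classes
$$\theta_N=\om+NB=\sum_{i\in\Z/3}dx_i\w(dy_i+N\,dy_{i+1})\,,\qquad N\in\Z\,.$$
We have $p_{\theta_N}(t)=(t+1)^3+N^3$, so that
$$(e_1,e_2,e_3)=(3,\;3,\;1+N^3)\,.$$
In particular, all of these classes have the same positive volume.

For $N\geq0$, the displayed decomposition is an integral frame. Its matrix $C$ has all proper principal minors equal to $1$, and $\det C=1+N^3$. By Proposition \ref{construct}, the class $\theta_N$ itself is dual to a symplectic hypersurface $D_N$. By adjunction,
$$\int_{D_N}\om^2=6\,,\qquad K_{D_N}\cdot[\om]=6\,,\qquad K_{D_N}^2=6\,(1+N^3)\,.$$
For $N\geq2$, two roots of $p_{\theta_N}$ have real part $N/2-1\geq0$. By Proposition \ref{hol}, no positive multiple of $\theta_N$ is then dual to a complex hypersurface, for any constant complex structure tamed by $\om$. For $N\geq3$, this obstruction and numerical positivity are both open conditions. They therefore hold on an open cone of classes around $\theta_N$.

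For $N=-1$, the class has rank four and is numerically positive, so a multiple of it is represented by Theorem \ref{mult}. For $N\leq-2$ we have $e_3<0$, and no positive multiple of $\theta_N$ is dual to a symplectic hypersurface. Thus, along this line of classes of constant volume, a positive multiple is represented exactly when $N\geq-1$.

\end{document}
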